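\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=red!70!black,citecolor=green!45!black]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\opt}{\textnormal{\textsc{opt}}}
\newcommand{\MM}[1]{\mathsf{MM}(#1)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\poly}{poly}
\newcommand{\smparagraph}[1]{\par\addvspace{0.2cm}\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}

\newtcolorbox{graybox}{colback=black!10,colframe=black,boxrule=0.8pt,arc=0pt,left=3pt,right=3pt}
\newtcolorbox{whitebox}{colback=white,colframe=black,boxrule=1pt,arc=0pt,left=3pt,right=3pt}

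\title{Stochastic Matching with Few Queries:\\ A Short Proof of $(1-\eps)$ Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\setlength{\parskip}{0.3em}
Each edge of a known graph $G$ is \emph{realized} independently, with probability at least $p$. In the \emph{stochastic matching} problem we must commit to a bounded-degree subgraph $Q$ before seeing the outcome, and we want the realized part of $Q$ to have almost as large a matching as the realized part of $G$.

Behnezhad, Derakhshan, and Hajiaghayi \cite{BDH20} proved that a degree depending only on $\eps$ and $p$ suffices for a $(1-\eps)$-approximation, and Behnezhad \cite{Beh26} recently gave a simpler proof with degree $O(\log(1/\eps)/(p\eps^4))$. We give a short, self-contained proof for the same sampling algorithm, with degree $\lceil 256/(p\eps^4)\rceil$.

The earlier proofs match the ``crucial'' edges first, add a fractional matching on the others, repair it, and round it. Ours has none of these stages. It takes one maximum weight matching of $Q$, under random weights fitted to the frequencies with which the edges were sampled. A covariance bound like Behnezhad's shows that few of the fitted weights are positive, and the theorem follows from this count.
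\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}\label{sec:intro}

In the \emph{stochastic matching} problem, the input is a graph $G=(V,E)$ whose edges will be \emph{realized} independently at random, each with a known probability that is at least $p>0$. Before the outcome is revealed, we choose a subgraph $Q$ of edges to \emph{query}. There are two requirements:
\begin{enumerate}[itemsep=0pt,topsep=5pt]
\item In expectation, the largest realized matching in $Q$ is nearly as large as the largest realized matching in $G$.
\item Each vertex takes part in a bounded number of queries. The bound may involve $p$ and the desired accuracy, but not $|V|$.
\end{enumerate}

\smparagraph{Applications.} A query models a costly test, such as a compatibility test in kidney exchange or an interview in a labor market. See \cite{Blum15,BFHR19} for these applications.

\smparagraph{Related work.} Blum et al.\ \cite{Blum15} introduced the problem and obtained a $(\frac12-\eps)$-approximation. After a series of improvements \cite{AKL16,AKL17,BFHR19,AB19}, Behnezhad, Derakhshan, and Hajiaghayi \cite{BDH20} reached $1-\eps$, with degree quasi-polynomial in $1/p$. Azarmehr et al.\ \cite{ABGR25} made the degree polynomial in $1/p$ for each fixed $\eps$. Behnezhad \cite{Beh26} then obtained degree $O(\log(1/\eps)/(p\eps^4))$, confirming the conjecture of \cite{BDH20} that $\poly(1/(\eps p))$ suffices. His is the simplest proof we know of, and the closest to ours. For weighted graphs, which we do not treat, see \cite{BD20} and the recent $O_\eps(1/p)$ bound of Derakhshan, Ghasemi, and Yu \cite{DGY26}.

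\smparagraph{Our result.} We give a simpler proof of the main theorem of \cite{BDH20}, in the following quantitative form. The graph need not be bipartite, and the realization probabilities need not be equal.

\begin{graybox}
\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, Algorithm~1 with $R=\lceil 256/(p\eps^4)\rceil$ returns a subgraph $Q$ of maximum degree at most $R$ whose maximum realized matching has, in expectation, at least $1-\eps$ times the expected size of the maximum realized matching of $G$.
\end{theorem}
\end{graybox}

\begin{remark}
The dependence on $p$ is optimal \cite{AKL16}. The bound saves a factor $\log(1/\eps)$ over the main theorem of \cite{Beh26}, but it is not the best known: that paper also obtains $O(\eps^{-2}p^{-1}+\eps^{-3})$ with a modified algorithm and a more involved analysis. Our contribution is the proof.
\end{remark}

\smparagraph{The algorithm.} We use the algorithm of Behnezhad, Farhadi, Hajiaghayi, and Reyhani \cite{BFHR19}, as do \cite{BDH20,ABGR25,Beh26,DGY26}. It simulates $R$ realizations of $G$, finds a maximum matching in each, and queries every edge that was found.

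\smparagraph{The earlier analyses.} The proofs just cited share a plan. They call an edge \emph{crucial} if the optimum uses it with probability above a threshold, and then proceed in four stages:
\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=5pt]
\item Build a matching on the crucial edges whose unmatched vertices are weakly correlated.
\item Put a rescaled fractional matching on the non-crucial edges between the unmatched vertices.
\item Show that its vertex loads are concentrated, and repair the overloaded vertices.
\item Round the result using Edmonds' description of the matching polytope \cite{Edm65}.
\end{enumerate}
In \cite{BDH20,ABGR25,DGY26}, stage (i) is done by a local algorithm. Behnezhad \cite{Beh26} instead maximizes randomly perturbed vertex weights. He calibrates these weights to prescribed marginals by an iterative process, followed by a limit of distributions, and he bounds the total covariance of the resulting matching. His proof retains the threshold and stages (ii)--(iv).

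\smparagraph{One matching for all edges.} We dispense with the threshold and with stages (ii)--(iv). We put weights on the \emph{edges} of the sampled graph $Q$, and show that the maximum weight realized matching is already large enough. The weights come from a single minimization over a cube. No result about matchings is quoted, and no relation between $|V|$ and the optimum is assumed.

Two of our ingredients have vertex-weighted counterparts in \cite{Beh26}, and we claim no credit for them. One is the covariance bound (Lemma~\ref{lem:cov}), together with the stability property behind it. The other is the form of the potential used to fit the weights (Claim~\ref{cl:offsets}). The new steps are to fit the weights to the \emph{sampled} frequencies, which may not be attainable by any random matching of the realized edges, and to control the shortfall by counting the positive weights (Claims~\ref{cl:few} and~\ref{cl:size}).

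\smparagraph{Organization of the paper.} Section~\ref{sec:techniques} sketches the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:setup} gives the algorithm and states the covariance lemma. Section~\ref{sec:analysis} derives Theorem~\ref{thm:main} from that lemma, and Section~\ref{sec:cov} proves the lemma.

\section{Our Techniques}\label{sec:techniques}

Let $q_e$ be the probability that edge $e$ is in the maximum matching of a realization, and let $b_e$ be the fraction of the $R$ sampled matchings that contain $e$. The vector $b$ is supported on $Q$ and has the right total mass. It may be far from $q$ in $\ell_1$, since $Q$ may miss almost all of the mass of $q$. However, it is close to $q$ in $\ell_2$. Thus $b$ and $q$ nearly agree in total on any set of edges that is not too large, even a set chosen after seeing $b$. The proof reduces the whole error to one such set.

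\smparagraph{Frequencies as budgets.} Fix a small $\delta>0$. We give each edge $e$ of $Q$ an \emph{offset} $\theta_e\in[-1,1]$, add a little noise to obtain its weight, and let $Z$ be the maximum weight realized matching of $Q$. The offsets are tuned so that $e$ is used with probability at most $(1-\delta)b_e$, and falls short of this budget only if $\theta_e=1$. Comparing the weight of $Z$ with that of the optimum then bounds the total shortfall by the discrepancy between $b$ and $q$ on the set $S$ of edges with positive offset.

\smparagraph{Few offsets are positive.} The budgets leave each vertex unmatched with probability at least $\delta$. If these events were independent, both endpoints of an edge would be unmatched with probability at least $\delta^2$. An edge of positive weight is taken whenever it is realized and its endpoints are otherwise unmatched. So each edge of $S$ would be used with probability at least $p\delta^2$, giving $|S|\le \E|Z|/(p\delta^2)$. The events are not independent, but their covariances add up to only $O(\E|Z|)$, because changing one weight changes $Z$ along a single alternating path or cycle. The bound on $|S|$ therefore holds up to a factor of three.

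\section{Preliminaries}\label{sec:prelim}

\smparagraph{General notations.} Graphs are finite and simple, and we identify a subgraph with its edge set. We write $\mu(H)$ for the size of a largest matching in $H$. For a vector $x$ indexed by edges, let $x(F):=\sum_{e\in F}x_e$ and $x_v:=\sum_{e\ni v}x_e$. If $x\ge0$, we write $|x|:=\sum_e x_e$, and we call $x$ a \emph{fractional matching} if $x_v\le1$ for all $v$. Edge weights may be negative. A maximum weight matching is chosen among all matchings, the empty one included.

\smparagraph{The setting.} Edge $e$ has realization probability $p_e\in[p,1]$. We write $\mc G$ for the random set of realized edges, $\mc Q:=Q\cap\mc G$ for the realized part of $Q$, and $\opt:=\E[\mu(\mc G)]$. The guarantee to be proved is $\E[\mu(\mc Q)]\ge(1-\eps)\opt$. As in \cite{BDH20}, the expectation is over both $\mc G$ and the algorithm's random choices. By averaging, some fixed $Q$ then has the same guarantee.

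\section{The Algorithm and Basic Definitions}\label{sec:setup}

Fix any deterministic rule $\MM{\cdot}$ that returns a maximum matching.

\begin{whitebox}
\textbf{Algorithm 1} (\cite{BFHR19})\textbf{.} Union of $R$ sampled matchings.
\par\smallskip\hrule\medskip
Sample $\mc G_1,\dots,\mc G_R$ from the distribution of $\mc G$, independently of each other and of $\mc G$. Output $Q:=\bigcup_{i=1}^R\MM{\mc G_i}$.
\end{whitebox}

A union of $R$ matchings has maximum degree at most $R$, so only the approximation guarantee needs proof.

\subsection{True and Sampled Frequencies}

For $e\in E$, define
\[
q_e:=\Pr[e\in\MM{\mc G}],
\qquad
b_e:=\frac1R\,\bigl|\{i: e\in\MM{\mc G_i}\}\bigr|.
\]
We use the following standard computation, which is the one behind Maurey's empirical method \cite{Pis81}.

\begin{observation}\label{obs:b}
The vector $b$ is a fractional matching with support $Q$. Moreover, $\E|b|=\opt$ and $\E\|b-q\|_2^2\le\opt/R$.
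\end{observation}
\begin{proof}
The first statement holds because $b$ is the average of the $R$ sampled matchings. Each $Rb_e$ is binomial with parameters $R$ and $q_e$, so $\E[b_e]=q_e$ and $\E[(b_e-q_e)^2]\le q_e/R$. Sum over $e$ and use $|q|=\opt$.
\end{proof}

\subsection{The Covariance Lemma}

The next lemma is an edge-weighted version of the bound in \cite[Section~3]{Beh26}. We prove it in Section~\ref{sec:cov}.

\begin{lemma}[Covariance Lemma]\label{lem:cov}
Let the edges of a graph have independent random weights, such that the maximum weight matching $Z$ is almost surely unique. Let $Y_v$ be the indicator that vertex $v$ is unmatched in $Z$. Then, summing over unordered pairs of distinct vertices,
\[
\sum_{\{u,v\}}\bigl|\Cov(Y_u,Y_v)\bigr|\le 2\,\E|Z|.
\]
\end{lemma}

\section{The Analysis via the Covariance Lemma}\label{sec:analysis}

We show that the support of any fractional matching close to $q$ in $\ell_2$ is a good set of queries.

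\begin{lemma}\label{lem:main}
Let $\delta\in(0,1)$, and let $b$ be any fixed fractional matching of $G$, with support $Q$. Then
\[
\E[\mu(\mc Q)]\ \ge\ (1-3\delta)|b|-\frac{\|b-q\|_2^2}{p\delta^3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\delta=\eps/4$, so that $R\ge 1/(p\delta^4)$. Conditioning on $\mc G_1,\dots,\mc G_R$ fixes $b$ and $Q$ and does not affect the distribution of $\mc G$. Apply Lemma~\ref{lem:main}, and then average over the samples using Observation~\ref{obs:b}:
\[
\E[\mu(\mc Q)]\ge(1-3\delta)\opt-\frac{\opt}{p\delta^3R}\ge(1-4\delta)\opt=(1-\eps)\opt.\qedhere
\]
\end{proof}

The rest of this section proves Lemma~\ref{lem:main}. From now on $\delta$, $b$, and $Q$ are fixed.

\subsection{Construction of a Matching $Z$ on $\mc Q$}

For each $e\in Q$, draw $\xi_e$ uniformly from $(0,\delta)$, independently of each other and of $\mc G$. Given deterministic \emph{offsets} $\theta\in\mathbb R^Q$, make the following definitions.

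\begin{graybox}
Give each edge $e\in Q$ the weight
\[
W_e:=\begin{cases}\theta_e+\xi_e&\text{if $e$ is realized,}\\ -1&\text{otherwise.}\end{cases}
\]
Let $Z$ be the maximum weight matching of $Q$ under $W$, and let $x_e:=\Pr[e\in Z]$.
\end{graybox}

The weights are independent. A maximum weight matching has no edge of negative weight, so it lies in $\mc Q$. Distinct matchings of $\mc Q$ have distinct weights almost surely, because the noise is continuous. Hence the maximum weight matching of $Q$, or of any fixed subgraph of $Q$, is almost surely unique. Since $Z\subseteq\mc Q$, we have
\begin{equation}\label{eq:mux}
\E[\mu(\mc Q)]\ge\E|Z|=|x|.
\end{equation}

We choose the offsets by minimizing a potential. The formula for its gradient is standard for randomly perturbed maximizers; see, e.g., \cite{BBT20}.

\begin{claim}\label{cl:offsets}
There is $\theta\in[-1,1]^Q$ such that every $e\in Q$ satisfies $x_e\le(1-\delta)b_e$, with equality unless $\theta_e=1$.
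\end{claim}
\begin{proof}
For $\theta\in\mathbb R^Q$, define
\[
\Phi(\theta):=\E\Big[\max_{M}\sum_{e\in M}(\theta_e+\xi_e)\Big]-(1-\delta)\sum_{e\in Q}\theta_eb_e,
\]
where $M$ ranges over the matchings of $\mc Q$. For fixed $\mc G$ and $\xi$, the maximum is over finitely many affine functions of $\theta$, and it is $1$-Lipschitz in each coordinate. In particular, $\Phi$ is continuous. At any given $\theta$, the maximizer $Z$ is almost surely unique, and then the derivative of the maximum in $\theta_e$ is the indicator of $e\in Z$. By bounded convergence,
\[
\frac{\partial\Phi}{\partial\theta_e}=x_e-(1-\delta)b_e.
\]
Let $\theta$ minimize $\Phi$ over the cube $[-1,1]^Q$. If this derivative is negative, minimality forces $\theta_e=1$. If it were positive, minimality would force $\theta_e=-1$. But then $W_e$ would always be negative, so $x_e=0$ and the derivative would not be positive.
\end{proof}

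Fix these offsets, and let $S:=\{e\in Q:\theta_e>0\}$. Note that $|x|\le|b|$.

\subsection{The Number of Positive Offsets}

\begin{claim}\label{cl:few}
It holds that $|S|\le 3|b|/(p\delta^2)$.
\end{claim}
\begin{proof}
Let $Y_v$ be the indicator that $v$ is unmatched in $Z$. By Claim~\ref{cl:offsets},
\[
\E[Y_v]=1-x_v\ge1-(1-\delta)b_v\ge\delta.
\]
Fix $e=\{u,v\}\in S$. Let $Z^-$ be the maximum weight matching of $Q\setminus\{e\}$, and let $A$ be the event that both $u$ and $v$ are unmatched in $Z^-$. This event depends only on the weights of the other edges, so it is independent of whether $e$ is realized.

If $A$ occurs and $e$ is realized, then $W_e>0$, so the matching $Z^-\cup\{e\}$ outweighs every matching that avoids $e$. Thus $e\in Z$. On the other hand, if $Y_u=Y_v=1$, then $e\notin Z$, so $Z=Z^-$ and $A$ occurs. These two facts give
\[
x_e\ \ge\ p\Pr[A]\ \ge\ p\,\E[Y_uY_v]\ \ge\ p\bigl(\delta^2-|\Cov(Y_u,Y_v)|\bigr).
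\]
Summing over $e\in S$ and applying Lemma~\ref{lem:cov}, we get $|x|\ge p(\delta^2|S|-2|x|)$. Therefore $\delta^2|S|\le(1/p+2)|x|\le3|b|/p$.
\end{proof}

\subsection{The Expected Size of $Z$}

\begin{claim}\label{cl:size}
It holds that $|x|\ge(1-2\delta)|b|-\sum_{e\in S}|b_e-q_e|$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:offsets}, every edge with $x_e\ne(1-\delta)b_e$ has $\theta_e=1$, and in particular lies in $S$. So
\begin{equation}\label{eq:shortfall}
(1-\delta)|b|-|x|=\sum_{e\in S}\theta_e\bigl((1-\delta)b_e-x_e\bigr)\le\sum_{e\in S}\theta_e(b_e-x_e).
\end{equation}
Now $M:=\MM{\mc G}\cap S$ is a matching of $\mc Q$, so $W(M)\le W(Z)$. It contains each $e\in S$ with probability $q_e$. Realized edges satisfy $\theta_e\le W_e\le\theta_e+\delta$, and offsets outside $S$ are at most $0$. Hence
\begin{equation}\label{eq:compare}
\sum_{e\in S}\theta_eq_e\le\E[W(M)]\le\E[W(Z)]\le\sum_{e\in S}\theta_ex_e+\delta|x|.
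\end{equation}
Combining \eqref{eq:shortfall} and \eqref{eq:compare}, and using $|x|\le|b|$ and $0<\theta_e\le1$ on $S$, we obtain
\[
(1-\delta)|b|-|x|\le\delta|x|+\sum_{e\in S}\theta_e(b_e-q_e)\le\delta|b|+\sum_{e\in S}|b_e-q_e|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For all real $t$ and $\eta>0$ we have $|t|\le\eta+t^2/(4\eta)$. Taking $\eta=p\delta^3/3$ and using Claim~\ref{cl:few},
\[
\sum_{e\in S}|b_e-q_e|\le\eta|S|+\frac{\|b-q\|_2^2}{4\eta}\le\delta|b|+\frac{\|b-q\|_2^2}{p\delta^3}.
\]
The lemma now follows from Claim~\ref{cl:size} and \eqref{eq:mux}.
\end{proof}

\section{Proof of the Covariance Lemma}\label{sec:cov}

For a weight vector $w$ with a unique maximum weight matching, let $Z(w)$ denote that matching, and let $Y(w)\in\{0,1\}^V$ be the indicator vector of its unmatched vertices. We begin with the effect of changing one weight.

\begin{claim}\label{cl:path}
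Suppose that $w$ and $w'$ agree outside one edge $e$, and that each has a unique maximum weight matching. Then $\|Y(w)-Y(w')\|_1\le2$. Moreover, $Y(w)=Y(w')$ unless $e\in Z(w)\cup Z(w')$.
\end{claim}
\begin{proof}
Write $M=Z(w)$ and $M'=Z(w')$. The edges of $M\triangle M'$ form vertex-disjoint alternating paths and cycles. If $P$ is one of these, then $M\triangle P$ and $M'\triangle P$ are matchings, so uniqueness gives
\[
w(P\cap M)>w(P\cap M')\qquad\text{and}\qquad w'(P\cap M')>w'(P\cap M).
\]
This is impossible if $w$ and $w'$ agree on $P$, so $e\in P$. Thus $M\triangle M'$ is either empty or a single path or cycle through $e$. Only the two ends of a path can be matched in exactly one of $M$ and $M'$.
\end{proof}

We combine this with the resampling identity that underlies the Efron--Stein inequality (cf.\ \cite{Cha08}), which we derive in full.

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
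Number the edges $e_1,\dots,e_m$. Let $W=(W_1,\dots,W_m)$ be their weights, and let $W'$ be an independent copy of $W$. Define
\[
A^i:=(W_1,\dots,W_{i-1},W'_i,W_{i+1},\dots,W_m),
\qquad
B^i:=(W'_1,\dots,W'_i,W_{i+1},\dots,W_m).
\]
Each of these vectors is distributed as $W$, so almost surely each has a unique maximum weight matching. Since $B^0=W$ and $B^m=W'$, for any vertices $u$ and $v$ we have
\begin{align*}
\Cov(Y_u,Y_v)
&=\E\bigl[Y_u(W)\bigl(Y_v(W)-Y_v(W')\bigr)\bigr]\\
&=\sum_{i=1}^m\E\bigl[Y_u(W)\bigl(Y_v(B^{i-1})-Y_v(B^i)\bigr)\bigr]\\
&=\frac12\sum_{i=1}^m\E\bigl[\bigl(Y_u(W)-Y_u(A^i)\bigr)\bigl(Y_v(B^{i-1})-Y_v(B^i)\bigr)\bigr].
\end{align*}
The last equality holds because exchanging $W_i$ and $W'_i$ preserves the joint distribution, turns $W$ into $A^i$, and interchanges $B^{i-1}$ and $B^i$.

Take absolute values and sum over all ordered pairs $(u,v)$. The vectors $W$ and $A^i$ agree outside $e_i$, and so do $B^{i-1}$ and $B^i$. Hence Claim~\ref{cl:path} gives
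\begin{align*}
\sum_{u,v}|\Cov(Y_u,Y_v)|
&\le\frac12\sum_{i=1}^m\E\bigl[\|Y(W)-Y(A^i)\|_1\cdot\|Y(B^{i-1})-Y(B^i)\|_1\bigr]\\
&\le2\sum_{i=1}^m\Pr\bigl[e_i\in Z(W)\cup Z(A^i)\bigr]
\ \le\ 4\sum_{i=1}^m\Pr[e_i\in Z(W)]
\ =\ 4\,\E|Z|.
\end{align*}
Each unordered pair of distinct vertices appears twice on the left, which proves the lemma.
\end{proof}

\end{document}
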